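\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\oo}{\boldsymbol 0}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\title{Exact traffic asymptotics and Poisson statistics\\ of busy roads in the KPZ class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the traffic model of Bal\'azs, Bhattacharjee, Das and Harper, every vertex of $\Z^2$ sends a car along a semi-infinite geodesic of exponential last passage percolation, in a direction uniform on $(\varepsilon,\frac\pi2-\varepsilon)$. They showed that the number $N$ of cars through the origin satisfies $cn^{-1/4}\le\PP(N\ge n)\le Cn^{-1/4}\log n$. We prove that $n^{1/4}\PP(N\ge n)$ converges. The limit is an explicit integral over the directions, multiplied by one constant of the directed landscape. In the remaining case $\varepsilon=0$ we show that $N$ is almost surely infinite. We then determine the joint law of the busy roads crossing a line: their positions and traffic volumes converge to a Poisson process. In particular, the distance to the nearest road with $n^{4/3}$ cars, divided by $n^{1/3}$, converges to an exponential variable, together with all its moments.
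\end{abstract}

\section{Introduction}
Most places see almost no traffic, while a few roads carry a great deal of it. Bal\'azs, Bhattacharjee, Das and Harper \cite{BBDH} proposed to explain this by the coalescence of optimal paths in a random landscape. Their landscape is exponential last passage percolation (LPP), a solvable member of the KPZ universality class. A car leaves each lattice point, chooses a random direction, and follows the semi-infinite geodesic in that direction.

For directions uniform on $(\varepsilon,\frac\pi2-\varepsilon)$, they proved that the number $N$ of cars through the origin satisfies
\begin{equation}\label{eq:old}
 \frac{c}{n^{1/4}}\le\PP(N\ge n)\le\frac{C\log n}{n^{1/4}}.
\end{equation}
They also studied the distance $T_n$ to the nearest road with $n^{4/3}$ cars. They showed that $T_n$ is unlikely to be much smaller than $n^{1/3}/\log n$, and that with probability bounded away from zero a road with order $n^{4/3}$ cars lies within distance $n^{1/3}$. We are not aware of later improvements of these bounds.

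The closest related work is by Bal\'azs, Basu and Bhattacharjee \cite{BBB}. They found, up to constants, the tails of the depth and volume of the set of starting points when all cars have the same direction. On large scales exponential LPP is described by the directed landscape, which was constructed by Dauvergne, Ortmann and Vir\'ag \cite{DOV}; the convergence is due to Dauvergne and Vir\'ag \cite{DV}. This convergence alone does not answer questions about traffic. It does not distinguish geodesics that share a vertex from geodesics that are merely close, and it only sees directions within order $n^{-1/3}$ of a given one.

We answer the following questions.
\begin{enumerate}
 \item What is the exact tail of $N$, and how does it depend on the law of the directions (Section \ref{sec:tail})?
 \item Can the separation $\varepsilon$ from the axes be dropped (Section \ref{sec:axis})?
 \item How are the busy roads placed relative to each other, and what is the law of the distance to the nearest one (Section \ref{sec:poisson})?
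\end{enumerate}
Removing the logarithm from \eqref{eq:old} takes only Markov's inequality, see \eqref{eq:upper}. The work lies in the existence and identification of the limits.

\subsection{The picture behind the proofs}
This part is informal. Over time $n$, geodesics merge if they start within distance $n^{2/3}$ and their directions differ by order $n^{-1/3}$. Each window of directions of width $n^{-1/3}$ therefore produces highways that are $n^{2/3}$ apart and carry order $n^{4/3}$ cars. We compute the tail of $N$ by riding along with one car and counting its companions. They come from nearby windows, and distinct highways of nearby windows keep apart, so the count can be read off the directed landscape. The $n^{1/3}$ windows together give a spacing of $n^{1/3}$. To see that distant windows contribute independently, we show that a highway passing near the origin moves by $o(n^{1/3})$ when all weights outside a thin double cone around it are resampled.

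Several ingredients are borrowed. Bounding passage time profiles by independent random walks on the two sides of a point, and the local agreement of these walks, are ideas of Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS20,BBS21}. We combine them with the queueing description of Fan and Sepp\"al\"ainen \cite{FS} and a form of Shen's independence property \cite{Shen}. The rarity of close disjoint geodesics was quantified for Brownian LPP by Hammond \cite{Ham}. Deducing the stability of geodesics from the absence of twin peaks follows Ganguly and Hammond \cite{GH}; see also \cite{GZ}. The averaging argument for crossing geodesics comes from \cite{BBB,BBDH}.

\section{Model, notations and results}
Let $\omega_v$, $v\in\Z^2$, be i.i.d.\ Exp(1) weights. Let $G(u,v)$ be the largest weight of an up-right path from $u$ to $v$, both endpoints included, and $-\infty$ if there is no such path. We write
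\[
 \pt{x,t}=(x,t-x)
\]
and call $x$ the \emph{position} and $t$ the \emph{time} of this vertex. The line $\cL_t$ of vertices of time $t$ is identified with $\Z$ through the position, and $\Gamma(t)$ is the position at which a path $\Gamma$ crosses $\cL_t$.

A semi-infinite geodesic has \emph{velocity} $\xi$ if $\Gamma(t)/t\to\xi$. The angle $\theta$ corresponds to $\xi=\cos\theta/(\cos\theta+\sin\theta)$. For fixed $\xi\in(0,1)$, almost surely there is a unique semi-infinite geodesic $\Gamma_u^\xi$ of velocity $\xi$ from each $u$. It is the limit of finite geodesics in that direction, and any two of these paths coalesce \cite{Cou,FP}. By \emph{planarity} we mean that $\Gamma^\xi_{\pt{x,s}}(t)$ is non-decreasing in $x$ and in $\xi$.

The velocities $\xi_u$ of the cars are i.i.d.\ with density $f$, and independent of the weights. The car from $u$ follows $\Gamma_u:=\Gamma_u^{\xi_u}$. Its \emph{age} at a vertex is the number of steps it has made to get there. Put
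\[
 N_v:=\#\{u:v\in\Gamma_u\},\qquad N:=N_{\oo},\qquad
 T_n:=\min\{2|x|:N_{\pt{x,0}}\ge n^{4/3}\}.
\]
The factor $2$ matches the space coordinate of \cite{BBDH}. Except in Theorem \ref{thm:axis}, \emph{we assume that $f$ is bounded and has compact support in $(0,1)$}. This covers the model of \cite{BBDH} for every $\varepsilon\in(0,\frac\pi4)$.

\subsection{The limiting constants and the results}
Let $\gamma^{\vartheta}_{y,s}$ be the leftmost semi-infinite geodesic of the directed landscape from position $y$ at time $s$ in direction $\vartheta$ (see Proposition \ref{pr:DL}). Define
\[
 \cN:=\operatorname{Leb}\bigl\{(y,s,\vartheta)\in\R^3:\ s<1,\ \gamma^\vartheta_{y,s}(1)=\gamma^0_{0,0}(1)\bigr\},
 \qquad \kappa:=3\,\E\,\cN^{-3/4},
\]
and
\[
 w(\xi):=2\bigl(\xi(1-\xi)\bigr)^{2/3}\bigl(\sqrt\xi+\sqrt{1-\xi}\bigr)^{2/3},\qquad
 \Lambda:=\kappa\int_0^1\frac{f(\xi)^{1/4}}{w(\xi)^{3/2}}\,d\xi .
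\]

\begin{theorem}\label{thm:tail}
We have $0<\cN<\infty$ almost surely, $0<\kappa<\infty$, and
\[
 \lim_{n\to\infty}n^{1/4}\,\PP(N\ge n)=\Lambda .
\]
\end{theorem}

The constant $\kappa$ does not depend on $f$; we do not have a closed form for it. For directions uniform on $(\varepsilon,\frac\pi2-\varepsilon)$, a change of variables gives
\[
 \Lambda=\frac{\kappa}{\sqrt2\,(\frac\pi2-2\varepsilon)^{1/4}}\int_\varepsilon^{\frac\pi2-\varepsilon}
 \frac{\cos\theta+\sin\theta}{\sin2\theta\,\bigl(\sqrt{\cos\theta}+\sqrt{\sin\theta}\bigr)}\,d\theta .
\]
This diverges logarithmically as $\varepsilon\searrow0$. The next theorem settles that endpoint.

\begin{theorem}\label{thm:axis}
If the directions are uniform on $(0,\frac\pi2)$, then $N=\infty$ almost surely.
\end{theorem}

We now look at all the busy roads across $\cL_0$ at once. Let $\nu(dy):=\frac\Lambda4y^{-5/4}dy$.

\begin{theorem}\label{thm:poisson}
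As $n\to\infty$, the point process
\[
 \sum_{x\in\Z}\delta_{\left(n^{-1/3}x,\ n^{-4/3}N_{\pt{x,0}}\right)}
\]
converges in law, in the vague topology on $\R\times(0,\infty]$, to the Poisson process of intensity $dx\,\nu(dy)$.
\end{theorem}

The closing section of \cite{BBDH} asks about correlations between busy roads and suggests that they may be negative. Theorem \ref{thm:poisson} shows that busy roads are asymptotically independent on the scale of their typical spacing. It also makes precise the quartic law discussed there: $\PP(\max_{|x|\le d}N_{\pt{x,0}}\le yd^4)\to\exp(-2\Lambda y^{-1/4})$ as $d\to\infty$.

\begin{theorem}\label{thm:distance}
For all $t\ge0$ and $p>0$,
\[
 \lim_{n\to\infty}\PP(T_n>tn^{1/3})=e^{-\Lambda t},\qquad
 \lim_{n\to\infty}\frac{\E\,T_n^p}{n^{p/3}}=\int_0^\infty s^p\Lambda e^{-\Lambda s}\,ds .
\]
In particular $\E\,T_n\sim n^{1/3}/\Lambda$.
\end{theorem}

Throughout, $K\subset(0,1)$ is a compact interval containing the support of $f$ in its interior, and $n$ is large. Constants $c,C$ may depend on $f$ and $K$. We omit integer parts where they play no role, and we abbreviate
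\[
 L:=n^{1/3},\qquad W:=n^{2/3},\qquad m:=n^{4/3}.
\]
Results quoted from the literature are stated in the Appendix, together with three short lemmas on queues and random walks.

\section{Bounds for the positions of highways}\label{sec:highways}
Let $\Xi$ consist of the velocities of all the cars, together with any finitely many deterministic velocities under discussion. It is countable and independent of the weights, and no bound below depends on it. For $A\subset K$ define the set of \emph{highway} vertices
\[
 H_n(A):=\{v:\ v\in\Gamma_u^\xi\text{ for some }\xi\in A\cap\Xi\text{ and some $u$ at least $n$ steps before }v\}.
\]
A \emph{window of scale $n$} is a closed interval $A\subset K$ of length at most $n^{-1/3}$. For such $A$, Proposition \ref{pr:count} and translation invariance give
\begin{equation}\label{eq:density}
 \PP(\oo\in H_n(A))\le C/W .
\end{equation}

\subsection{Comparison with random walks}
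Define the forward and backward Busemann profiles
\begin{align*}
 B^\xi(x)&:=\lim_{t\to\infty}\bigl[G(\pt{x,0},\pt{\xi t,t})-G(\pt{0,0},\pt{\xi t,t})\bigr],\\
 \hat B^\xi(x)&:=\lim_{t\to-\infty}\bigl[G(\pt{\xi t,t},\pt{x,-1})-G(\pt{\xi t,t},\pt{0,-1})\bigr].
\end{align*}
The families $B$ and $\hat B$ use disjoint sets of weights, so they are independent. By reflection, $(\hat B^\xi(x))_{\xi,x}$ has the law of $(B^\xi(-x))_{\xi,x}$. By Proposition \ref{pr:bus}, $B^\xi$ is a two-sided random walk. Its step is a difference of two independent exponentials whose rates are smooth functions of $\xi$. Writing $\nabla$ for increments in $x$, $\nabla B^\xi$ is non-decreasing and $\nabla\hat B^\xi$ is non-increasing in $\xi$.

For $u\in\cL_{-n}$ put $P_u(x):=G(u,\pt{x,-1})$. Then $\Gamma_u^\xi(0)$ is the almost surely unique maximiser of
\[
 F_u^\xi(x):=\max\{P_u(x-1),P_u(x)\}+B^\xi(x).
\]

Let $A=[\alpha,\beta]$ be a window of scale $n$ and let $1\le R\le n^{1/10}$. Put
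\[
 \hat\alpha:=\alpha-10Rn^{-1/3},\quad \hat\beta:=\beta+10Rn^{-1/3},\quad
 S^-:=\hat B^{\hat\beta}+B^\alpha,\quad S^+:=\hat B^{\hat\alpha}+B^\beta .
\]
The walks $S^\pm$ have drift at most $CR/\sqrt W$ in absolute value. For an integer interval $J=(a,b]$ with $\ell:=b-a\le W$, put $h:=R^2\sqrt\ell$ and
\[
 \mathcal E_J:=\Bigl\{\max_{[a-W,a]}S^+\le S^+(a)+2h\Bigr\}\cap\Bigl\{\max_{[b,b+W]}S^-\le S^-(b)+2h\Bigr\}.
\]

\begin{lemma}\label{lem:block}
The event $\mathcal E_J$ is independent of the increments of $(S^-,S^+)$ on $[a,b]$, and $\PP(\mathcal E_J)\le CR^6\ell/W$. Further, there is an event $\mathcal G_J$ with $\PP(\mathcal G_J^c)\le Ce^{-cR}$ on which the following holds. If $u\in\cL_{-n}$, $\xi\in A\cap\Xi$ and $\Gamma_u^\xi(0)\in J$, then $\mathcal E_J$ occurs and
\begin{equation}\label{eq:sandwich}
 \nabla\hat B^{\hat\beta}\le\nabla P_u\le\nabla\hat B^{\hat\alpha}\qquad\text{on }[a-W,b+W].
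\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:indep}(i) to $B$ and to $\hat B$. It shows that the increments of $S^+$ left of $a$, those of $(S^-,S^+)$ on $[a,b]$, and those of $S^-$ right of $b$ are three independent families. Lemma \ref{lem:walk} then gives $\PP(\mathcal E_J)\le(CRh/\sqrt W)^2$. This proves the first sentence.

Assume $a=0$, and let $V\subset\cL_{-n}$ be the set of positions within $4RW$ of $-\alpha n$. Let $\mathcal G_J$ be the intersection of the following events.
\begin{itemize}
 \item The geodesic of velocity $\beta$ from the left end of $V$ passes left of $J$, and the one of velocity $\alpha$ from the right end of $V$ passes right of $J$.
 \item The backward geodesic of velocity $\hat\beta$ from $\pt{2W,-1}$ passes left of $V$, and the one of velocity $\hat\alpha$ from $\pt{-W,-1}$ passes right of $V$.
 \item On $[a,b]$, the oscillations of $S^\pm$ and all of $|\nabla\hat B^{\hat\alpha}|,|\nabla\hat B^{\hat\beta}|$ are at most $h$.
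\end{itemize}
The first two fail only if one of four geodesics deviates from its line by $RW$. By Proposition \ref{pr:TF} this has probability at most $Ce^{-cR^3}$. The drift of $S^\pm$ over $[a,b]$ is at most $CR\sqrt\ell$, so the third fails with probability at most $Ce^{-cR}$, by the exponential maximal inequality.

Suppose that $\mathcal G_J$ holds and $x^*:=\Gamma_u^\xi(0)\in J$. By planarity $u\in V$. For $x,x+1\in[-W,2W]$, the backward geodesic of velocity $\hat\beta$ from $\pt{x+1,-1}$ meets $\cL_{-n}$ at some $u'$ left of $u$. Hence
\[
 \hat B^{\hat\beta}(x+1)-\hat B^{\hat\beta}(x)\le P_{u'}(x+1)-P_{u'}(x)\le P_u(x+1)-P_u(x).
\]
The second inequality holds because the geodesics from $u'$ to $\pt{x+1,-1}$ and from $u$ to $\pt{x,-1}$ meet. The other half of \eqref{eq:sandwich} is symmetric.

Now $\tilde F:=P_u+B^\xi$ satisfies $\nabla S^-\le\nabla\tilde F\le\nabla S^+$ on $[a-W,b+W]$. Also $\tilde F(y)\le F_u^\xi(x^*)\le\tilde F(x^*)+h$ for every $y$. For $y\in[b,b+W]$ we get $S^-(y)-S^-(x^*)\le h$, and so $S^-(y)-S^-(b)\le2h$. The same argument with $S^+$ works on the left. Thus $\mathcal E_J$ occurs.
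\end{proof}

\subsection{Highways with close directions}
\begin{lemma}\label{lem:two}
For a window $A$ of scale $n$ and an interval $J\subset\cL_0$ with $\ell\le W$ vertices,
\[
 \E\bigl(|H_n(A)\cap J|-1\bigr)^+\le C(\ell/W)^{5/4}.
\]
\end{lemma}
\begin{proof}
Write $J=(a,b]$. Suppose that $\mathcal G_J$ holds and $\nabla S^-=\nabla S^+$ on $[a,b]$. By monotonicity, $\nabla B^\alpha=\nabla B^\beta$ and $\nabla\hat B^{\hat\alpha}=\nabla\hat B^{\hat\beta}$ there. By \eqref{eq:sandwich}, all the functions $F_u^\xi$ with $u\in\cL_{-n}$, $\xi\in A\cap\Xi$ and maximiser in $J$ then agree on $J$ up to additive constants. So they have the same maximiser.

Consequently, on $\mathcal G_J$, two highway vertices in $J$ force both $\mathcal E_J$ and a disagreement of $\nabla S^-$ and $\nabla S^+$ on $[a,b]$. These two events are independent. By Lemmas \ref{lem:block} and \ref{lem:indep}(ii),
\[
 \PP(|H_n(A)\cap J|\ge2)\le Ce^{-cR}+CR^6\frac\ell W\cdot R\sqrt{\frac\ell W}\le C(\ell/W)^{5/4},
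\]
where we chose $R=(W/\ell)^{1/28}$. Now halve $J$ repeatedly. The quantity $(|H_n(A)\cap J|-1)^+$ is the number of intervals in this binary tree both of whose halves meet $H_n(A)$. Its mean is at most $C\sum_{i\ge0}2^i(2^{-i}\ell/W)^{5/4}$.
\end{proof}

\subsection{Highways with distant directions}
For $\ell=0$, a bound of the following kind is in \cite[Section 3.2]{BBDH}. We also need to count near misses.

\begin{lemma}\label{lem:cross}
Let $A,A'$ be windows of scale $n$ at distance $\Delta=jn^{-1/3}>0$, and let $0\le\ell\le W$. Then
\[
 \PP\bigl(\oo\in H_n(A),\ \pt{x,0}\in H_n(A')\text{ for some }|x|\le\ell\bigr)\le\frac CW\Bigl(j^{-3/2}+\frac\ell W\Bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:density} we may assume that $j$ is large; note also that $j\le n^{1/3}$. Choose $\xi\in A$ and $\xi'\in A'$ with $|\xi-\xi'|=\Delta$. Put $\tau:=\lceil nj^{-5/2}\rceil$ and $t_1:=\tau\lfloor j^{3/2}\rfloor$. Then $W/2\le\Delta t_1\le2W$ and $t_1\le n/2$.

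At each time $t\in\tau\Z\cap[0,t_1)$, cover the positions $|x-\xi t|\le20W$ by a grid of spacing $\Delta\tau/100$. From each grid point run the four geodesics whose velocities are the endpoints of $A$ and $A'$. Let $\mathcal G$ be the event that each of them stays within $\Delta\tau/100$ of its straight line for $\tau$ steps. Since $\Delta\tau\ge j^{1/6}\tau^{2/3}$, Proposition \ref{pr:TF} gives $\PP(\mathcal G^c)\le Cj^3e^{-c\sqrt j}\le Cj^{-4}$.

On $\mathcal G$, planarity and induction over the time steps show that every geodesic $\Gamma$ with velocity in $A\cap\Xi$ and $|\Gamma(0)|\le10W$ satisfies
\begin{equation}\label{eq:straight}
 |\Gamma(t)-\Gamma(s)-\xi(t-s)|\le\tfrac{\Delta}{20}(|t-s|+3\tau),\qquad s,t\in[0,t_1].
\end{equation}
The same holds for $A'$ and $\xi'$. The induction does not leave the grids, because \eqref{eq:straight} implies $|\Gamma(t)-\Gamma(0)-\xi t|\le3W$ in both cases. By planarity again, such geodesics with $|\Gamma(0)|>10W$ satisfy $|\Gamma(t)-\xi t|>2W$ on $[0,t_1]$.

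Let $Q:=\{\pt{x,t}:0\le t\le t_1,\ |x-\xi t|\le W\}$. Let $Z$ count the vertices of $Q$ at which the translate of the event in the lemma occurs. On $\mathcal G$, each of them is produced by two geodesics as in \eqref{eq:straight}, one for $A$ and one for $A'$. The piece of such a geodesic over $[0,t_1]$ is determined by its endpoints. These lie in $H_{n/2}(A)$ or $H_{n/2}(A')$, within $20W$ of the line $x=\xi t$. So the number of pairs of pieces is at most a product of four highway counts, whose mean is bounded by Proposition \ref{pr:count} and H\"older's inequality.

If two such pieces are within distance $\ell$ at times $s$ and $t$, then \eqref{eq:straight} gives $\Delta|t-s|\le2\ell+\Delta(|t-s|+3\tau)/10$. Each pair therefore contributes at most $C(\tau+\ell/\Delta)$ to $Z$. On $\mathcal G^c$ we use $Z\le\sum_t|H_n(A)\cap Q\cap\cL_t|$, Cauchy--Schwarz and Proposition \ref{pr:count}. Altogether
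\[
 \E Z\le C(\tau+\ell/\Delta)+Ct_1j^{-2}.
\]
Dividing by $|Q|\ge t_1W$ completes the proof.
\end{proof}

From now on we fix a partition $\mathcal W$ of $K$ into windows of a common length in $[\frac12n^{-1/3},n^{-1/3}]$. Given $\delta\in(0,\frac12]$, call $A\in\mathcal W$ \emph{present} at $v$ if $v\in H_{\delta n}(A)$. For $R\ge1$, let $Y_R$ be the number of ordered pairs of windows present at $\oo$ whose distance is at least $Rn^{-1/3}$. Summing Lemma \ref{lem:cross}, at scale $\delta n$ and with $\ell=0$, we obtain
\begin{equation}\label{eq:Y}
 \E Y_R\le C_\delta R^{-1/2}/L .
\end{equation}

\subsection{Stable geodesics}
Let $u\in\cL_{-n}$ and $x^*=\Gamma_u^\xi(0)$. We call $\Gamma_u^\xi$ \emph{stable} if
\[
 F_u^\xi(y)<F_u^\xi(x^*)-|y-x^*|^{2/5}\qquad\text{whenever }|y-x^*|\ge n^{1/4}.
\]

\begin{lemma}\label{lem:stable}
For $u\in\cL_{-n}$ and $\xi\in K$, the probability that $\Gamma_u^\xi$ is not stable is at most $Cn^{-1/50}$.
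\end{lemma}
\begin{proof}
Use Lemma \ref{lem:block} with $A=\{\xi\}$ and $R=\log^2n$. Outside an event of probability $O(1/n)$, the point $x^*$ lies in a deterministic interval $V$ of length $RW$, and $\mathcal G_J$ holds for all $J$ of length at most $W$ that meet $V$.

Suppose that $y$ violates stability. Let $d$ be the power of two with $d\le|y-x^*|<2d$, so that $d\ge n^{1/4}/2$. Both points lie in an interval $J=(2id,2id+4d]$ meeting $V$, and there are at most $C(1+RW/d)$ such intervals. Cut $J$ into $16$ equal blocks. One of them, say $(z,z']$, lies strictly between $x^*$ and $y$. So the maxima of $F_u^\xi$ over $J\cap(-\infty,z]$ and over $J\cap[z',\infty)$ are finite and differ by at most $(2d)^{2/5}$.

Fix $J$ and the block. Condition on the weights of negative time and on the increments of $B^\xi$ outside $[z,z']$. The difference of the two maxima is then a constant plus $B^\xi(z')-B^\xi(z)$, which has density at most $Cd^{-1/2}$. So the conditional probability of the above event is at most $Cd^{-1/10}$. If $4d\le W$, then $\mathcal E_J$ must occur as well. It is determined by the conditioning and has probability at most $CR^6d/W$. For either range of $d$, the sum over $J$ and the blocks is at most $CR^7d^{-1/10}$. Summing over $d$ gives $CR^7n^{-1/40}\le Cn^{-1/50}$.
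\end{proof}

\section{Asymptotics for the number of cars}\label{sec:tail}
Let $v_k$ be the vertex reached by the car from $\oo$ after $k$ steps. If $\Phi(u,v)\ge0$ is a translation covariant function of two vertices, the weights and the velocities, then
\begin{equation}\label{eq:transport}
 \E\sum_{u\in\cL_{-k}:\ \oo\in\Gamma_u}\Phi(u,\oo)=\E\,\Phi(\oo,v_k).
\end{equation}
Indeed, translate the term of $u$ by $-u$. For $\Phi=1$ this is the observation of \cite{BBDH} that on average one car of each age passes through $\oo$.

Let $D$ be the largest age of a car at $\oo$. Summing \eqref{eq:density} over $\mathcal W$ gives the bound $\PP(D\ge n)\le Cn^{-1/3}$ of \cite{BBDH}. Markov's inequality for the cars of age less than $y^{3/4}$ now yields, for $y\ge1$,
\begin{equation}\label{eq:upper}
 \PP(N\ge y)\le\PP(D\ge y^{3/4})+\frac{y^{3/4}+1}{y}\le Cy^{-1/4}.
\end{equation}
Let $N_v^\delta$ count the cars through $v$ with age in $[\delta n,n/\delta]$, and put $N^\delta=N_{\oo}^\delta$. In the same way, for $n\ge1/\delta$,
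\begin{equation}\label{eq:trunc}
 \E\Bigl[1\wedge\frac{N-N^\delta}m\Bigr]\le\frac{\delta n+1}m+\PP(D>n/\delta)\le\frac{C\delta^{1/3}}L .
\end{equation}

\subsection{Traffic seen from a moving car}
Fix $\xi$ in the support of $f$ and write $w=w(\xi)$. The \emph{rescaled coordinates} of $\pt{x,k}$ are $\bigl((x-\xi k)/(wW),\,k/n\bigr)$.

\begin{lemma}\label{lem:meet}
Let $k/n\to t>0$. For $1\le i\le p$, let the rescaled coordinates of $u_i$ converge to $(y_i,s_i)$ with $s_i<t$, and let $\zeta_i=\xi+\vartheta_iwn^{-1/3}$. Then
\[
 \PP\bigl(\Gamma_{u_i}^{\zeta_i}(k)=\Gamma_{\oo}^\xi(k)\text{ for all }i\bigr)\longrightarrow
 \PP\bigl(\gamma_{y_i,s_i}^{\vartheta_i}(t)=\gamma_{0,0}^0(t)\text{ for all }i\bigr).
\]
\end{lemma}
\begin{proof}
Give the index $i=0$ to $\Gamma_{\oo}^\xi$. By Proposition \ref{pr:TF}, the rescaled positions of the $p+1$ geodesics at the times $k+jn$, $j\ge0$, are tight. Take a subsequential limit $(x_{i,j})$ jointly with the passage times, which converge by Proposition \ref{pr:DL}. Passage times add up along a geodesic, apart from single weights of size $O(\log n)$. So joining the points $(y_i,s_i),(x_{i,0},t),(x_{i,1},t+1),\dots$ by geodesics gives a semi-infinite geodesic of the landscape. The bound of Proposition \ref{pr:TF} passes to the limit, and the Borel--Cantelli lemma gives $x_{i,j}/j\to\vartheta_i$. This geodesic therefore has direction $\vartheta_i$, and by uniqueness $x_{i,0}=\gamma^{\vartheta_i}_{y_i,s_i}(t)$. Thus the rescaled positions at time $k$ converge jointly in law.

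It remains to show, for each $i$, that
\[
 \lim_{\eta\searrow0}\limsup_{n\to\infty}\PP\bigl(0<|\Gamma_{u_i}^{\zeta_i}(k)-\Gamma_{\oo}^\xi(k)|\le\eta W\bigr)=0 .
\]
For a small fixed $c'>0$, both vertices belong to $H_{c'n}(A)$ for a single window $A$ of scale $c'n$. Cover the positions within $MW$ of $\xi k$ by $O(M/\eta)$ half-overlapping intervals of length $2\eta W$. By Lemma \ref{lem:two} and Proposition \ref{pr:TF}, the probability is at most $C(M/\eta)\eta^{5/4}+Ce^{-cM^3}$, with constants independent of $\eta$, $M$ and $n$. Let $\eta\searrow0$ and then $M\to\infty$.
\end{proof}

Let $N_k^{\delta,R}$ count the cars through $v_k$ with age in $[\delta n,n/\delta]$ and velocity within $Rn^{-1/3}$ of $\xi_{\oo}$. Its continuum counterpart is
\[
 \cN_t^{\delta,R}:=\operatorname{Leb}\bigl\{(y,s,\vartheta):\ t-s\in[\delta,1/\delta],\ |\vartheta|\le R,\ \gamma_{y,s}^\vartheta(t)=\gamma_{0,0}^0(t)\bigr\}.
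\]
As $R\to\infty$ and $\delta\searrow0$ this increases to a variable $\cN_t$. The scaling symmetry of the landscape multiplies $(y,s,\vartheta)$ by $(t^{2/3},t,t^{-1/3})$, so $\cN_t$ has the law of $t^{4/3}\cN$.

\begin{lemma}\label{lem:moments}
For $k\le n/\delta$ we have $\E N_k^{\delta,R}\le C_{\delta,R}\,m$. If $\xi$ is a Lebesgue point of $f$ and $k/n\to t\in(0,1/\delta)$, then, given $\xi_{\oo}=\xi$, the variable $N_k^{\delta,R}/m$ converges in law to $f(\xi)w^2\cN_t^{\delta,R/w}$.
\end{lemma}
\begin{proof}
We may discard the car from $\oo$. The $p$-th factorial moment is then
\[
 \sum_{u_1,\dots,u_p}\int\PP\bigl(\Gamma_{u_i}^{\zeta_i}(k)=\Gamma_{\oo}^\xi(k)\text{ for all }i\bigr)\prod_if(\zeta_i)\,d\zeta_i ,
\]
over distinct $u_i\neq\oo$ of admissible ages and over $|\zeta_i-\xi|\le Rn^{-1/3}$. Pass to the variables $(y_i,s_i,\vartheta_i)$ of Lemma \ref{lem:meet}. Each $i$ contributes the Jacobian $wW\cdot n\cdot wn^{-1/3}=w^2m$. By Proposition \ref{pr:TF} the probability is at most $C\exp(-c\max_i|y_i|^3)$, with constants depending on $\delta$ and $R$ but not on $\xi$ or $p$. For $p=1$ this gives the bound on the mean.

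At a Lebesgue point, $f(\xi+\vartheta wn^{-1/3})\to f(\xi)$ in $L^1_{\rm loc}(d\vartheta)$. By Lemma \ref{lem:meet}, dominated convergence and Fubini's theorem, the factorial moment divided by $m^p$ converges to the $p$-th moment of $f(\xi)w^2\cN_t^{\delta,R/w}$. Since $m\to\infty$, the ordinary moments have the same limits. These limits are at most $C^pp!$, so they determine the law.
\end{proof}

\begin{proposition}\label{pr:palm}
Let $h:[0,\infty)\to[0,\infty)$ be Lipschitz with bounded support, and set $h(\infty)=0$. For every $T>0$,
\[
 \frac1n\sum_{0\le k\le Tn}\E\,h\Bigl(\frac{N_{v_k}}m\Bigr)\longrightarrow
 \int f(\xi)\int_0^T\E\,h\bigl(f(\xi)w(\xi)^2t^{4/3}\cN\bigr)\,dt\,d\xi .
\]
\end{proposition}
\begin{proof}
Let $h$ vanish above $y_0$; constants here may depend on $h$. Take $\delta<\min\{\frac12,T,1/T\}$ and $R\ge3$. The terms with $k<\delta n$ contribute at most $C\delta$. For the others, \eqref{eq:transport} and \eqref{eq:trunc} give
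\begin{align*}
 \frac1n\sum_{\delta n\le k\le Tn}\E\Bigl|h\Bigl(\frac{N_{v_k}}m\Bigr)-h\Bigl(\frac{N^\delta_{v_k}}m\Bigr)\Bigr|
 &\le\frac1n\E\Bigl[N^\delta\Bigl|h\Bigl(\frac Nm\Bigr)-h\Bigl(\frac{N^\delta}m\Bigr)\Bigr|\Bigr]\\
 &\le\frac{Cm}n\,\E\Bigl[1\wedge\frac{N-N^\delta}m\Bigr]\le C\delta^{1/3}.
\end{align*}
The second step uses that the difference vanishes when $N^\delta>y_0m$.

Next we replace $N^\delta_{v_k}$ by $N_k^{\delta,R}$. After \eqref{eq:transport}, the error is a sum over cars counted in $N^\delta$, which we group by their windows $A\in\mathcal W$. If $A$ has more than $y_0m$ such cars, both values of $h$ vanish for each of them. If no window at distance at least $(R-2)n^{-1/3}$ from $A$ is present at $\oo$, the two values agree. Hence, by \eqref{eq:Y},
\[
 \frac1n\sum_{\delta n\le k\le Tn}\E\Bigl|h\Bigl(\frac{N^\delta_{v_k}}m\Bigr)-h\Bigl(\frac{N_k^{\delta,R}}m\Bigr)\Bigr|
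 \le\frac{Cm}n\,\E Y_{R-2}\le C_\delta R^{-1/2}.
\]
By Lemma \ref{lem:moments} and bounded convergence, the remaining average tends to $\int f\int_\delta^T\E h(fw^2\cN_t^{\delta,R/w})\,dt\,d\xi$. Let $R\to\infty$ and then $\delta\searrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}
We first check that $\cN>0$. Take $T=1$ and $\one_{\{0\}}\le h\le\one_{[0,\eta]}$ in Proposition \ref{pr:palm}. By \eqref{eq:transport} and \eqref{eq:upper},
\[
 \PP(\cN=0)\le\limsup_{n\to\infty}\frac1n\E[N;\,N\le\eta m]\le C\eta^{3/4},
\]
and $\eta>0$ is arbitrary.

Next we check that $\cN<\infty$. Take $\delta=\frac12$ and $n/2\le k\le n$. By Lemma \ref{lem:moments}, $\PP(N_k^{1/2,1}>Mm)\le C/M$. Apply \eqref{eq:transport} to the event $\{N_k^{1/2,1}\le Mm,\ N_{v_k}>ym\}$ and sum over these $k$. Each window present at $\oo$ contributes at most $Mm$ cars, and at most $CR+Y_R$ windows are present. So \eqref{eq:upper} and \eqref{eq:Y} give
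\[
 \frac1n\sum_{n/2\le k\le n}\PP(N_{v_k}>ym)\le\frac CM+CM\bigl(Ry^{-1/4}+R^{-1/2}\bigr).
\]
Use Proposition \ref{pr:palm} with $\one_{[0,y]}\le h\le1$, for $T=1$ and $T=\frac12$. It follows that $\frac12\PP(\cN=\infty)$ is at most the right-hand side. This is arbitrarily small when $M$, then $R$, then $y$ are chosen large.

Now let $g\ge0$ be Lipschitz with compact support in $(0,\infty)$, and put $h(y):=g(y)/y$. By \eqref{eq:transport},
\[
 L\,\E g(N/m)=\frac1n\E\bigl[Nh(N/m)\bigr]=\frac1n\sum_{k\ge0}\E\,h(N_{v_k}/m).
\]
The terms with $k>Tn$ sum to at most $L\|g\|_\infty\PP(D>Tn)\le CT^{-1/3}$. For $0<a<\infty$ we have $\int_0^\infty h(at^{4/3})\,dt=\frac34a^{-3/4}\int g(y)y^{-5/4}dy$. Letting $n\to\infty$ and then $T\to\infty$, Proposition \ref{pr:palm} gives
\[
 \lim_{n\to\infty}L\,\E g(N/m)=\frac34\,\E\cN^{-3/4}\int f\cdot(fw^2)^{-3/4}d\xi\int g(y)y^{-5/4}dy=\int g\,d\nu .
\]
The left-hand side is finite by \eqref{eq:upper}, so $\kappa<\infty$. Also $\kappa>0$, since $\cN<\infty$. By \eqref{eq:upper} we have $L\PP(N\ge ym)\le Cy^{-1/4}$, so no mass escapes to infinity. Therefore
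\begin{equation}\label{eq:limit}
 \lim_{n\to\infty}L\,\PP(N\ge ym)=\Lambda y^{-1/4}\qquad\text{for all }y>0.
\end{equation}
As $L=m^{1/4}$ and the tail of $N$ is monotone, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:axis}}\label{sec:axis}
Fix a small $\eta>0$. Let $\mathcal A_k$ be the event that the geodesic from $(-k,0)$ with angle $\eta/k$ passes through $\oo$. In the notation of Proposition \ref{pr:bus}, this means that $\mathsf I_v=\omega_v$ at the $k$ vertices $(-k,0),\dots,(-1,0)$. Here $1-\rho\le\sqrt{\tan(\eta/k)}$, so Proposition \ref{pr:bus}(ii) and Lemma \ref{lem:idle} give $\PP(\mathcal A_k^c)\le C\sqrt\eta$. Hence, with probability at least $1-C\sqrt\eta$, the event $\mathcal A_k$ occurs for infinitely many $k\in\{2,4,8,\dots\}$.

On $\mathcal A_k$, by planarity, every car from $(-j,0)$ with $k/2<j\le k$ and angle below $\eta/k$ passes through $\oo$. Such a car exists with probability at least $c\eta$, independently for different $k$ and independently of the weights. The second Borel--Cantelli lemma, applied conditionally on the weights, gives $\PP(N=\infty)\ge1-C\sqrt\eta$. Let $\eta\searrow0$. \qed

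\section{Locations of roads with a large number of cars}\label{sec:poisson}
Fix $\delta\in(0,\frac12]$ and put $\sigma:=n^{-1/200}$. Partition $K$ into intervals $U_i$ of a common length in $[\sigma/2,\sigma]$. Let $U_i^\circ$ consist of the points of $U_i$ at distance at least $\sigma^2$ from its ends. An \emph{$i$-car} is a car with velocity in $U_i^\circ$ and starting time in $[-n/\delta,-\delta n]$. The double cones
\[
 \mathcal C_i:=\{\pt{x,t}:\ t\ne0,\ x/t\text{ is in the interior of }U_i\}
\]
are disjoint. Define \emph{system $i$} by keeping the weights and velocities in $\mathcal C_i$ and resampling all the others, independently for each $i$. These systems are mutually independent, and each has the law of the original one.

Let $N_x^i$ be the number of $i$-cars through $\pt{x,0}$. For $1\le M\le n^{1/1000}$ put
\[
 I:=[-2ML,2ML]\subset\cL_0,\qquad Z_i:=\#\{x\in I:N_x^i>0\}.
\]
A tilde on a quantity with index $i$ means that it is computed in system $i$. A car is called stable if its geodesic is stable.

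Given $R\ge1$ and $A\in\mathcal W$, let $A^+$ be the closed $(R+1)n^{-1/3}$-neighbourhood of $A$ in $K$. It is a window of scale $n'=c_{\delta,R}\,n\le\delta n$. By Lemma \ref{lem:two},
\begin{equation}\label{eq:plus}
 \E\bigl[|H_{n'}(A^+)\cap I|;\ |H_{n'}(A^+)\cap I|\ge2\bigr]\le C_{\delta,R}(M/L)^{5/4}.
\end{equation}

\subsection{Splitting the traffic between the cones}
\begin{lemma}\label{lem:split}
The following hold uniformly in $1\le M\le n^{1/1000}$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
 \item $\E Z_i\le C_\delta M\sigma$, and $\sum_i\E[Z_i;Z_i\ge2]=o(M)$ as $n\to\infty$.
 \item The mean number of unstable $i$-cars through a given vertex of $\cL_0$, summed over $i$, is $o(n)$.
 \item If $g:[0,\infty)\to[0,1]$ is $1$-Lipschitz and $g(0)=0$, then
 \[
  L\,\E\Bigl|g(N/m)-\sum_ig(N_0^i/m)\Bigr|\le C\delta^{1/3}+o(1),
 \]
 uniformly in $g$, and with $C$ independent of $\delta$.
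\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first bound is \eqref{eq:density}, summed over $x\in I$ and over the $O(\sigma L)$ windows meeting $U_i^\circ$. For the second, note that a window meets at most one $U_i^\circ$. If $x$ is counted in $Z_i$ and $Z_i\ge2$, then there are windows $A,A'$ meeting $U_i^\circ$, with $A$ present at $x$ and $A'$ present at another vertex of $I$. If their distance is less than $Rn^{-1/3}$, then $A'\subset A^+$ and we use \eqref{eq:plus}. Otherwise we use Lemma \ref{lem:cross} with $\ell=4ML$. This gives
\begin{align*}
 \sum_i\E[Z_i;Z_i\ge2]&\le C_{\delta,R}\,L(M/L)^{5/4}+C_\delta\frac{ML\cdot L}W\sum_{R\le j\le C\sigma L}\Bigl(j^{-3/2}+\frac ML\Bigr)\\
 &\le C_{\delta,R}M^{5/4}n^{-1/12}+C_\delta M\bigl(R^{-1/2}+M\sigma\bigr).
\end{align*}
Divide by $M$, and let $n\to\infty$ and then $R\to\infty$.

(ii) By \eqref{eq:transport} and Lemma \ref{lem:stable}, the mean is at most $C_\delta n^{1-1/50}$.

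(iii) By \eqref{eq:trunc}, replacing $N$ by $N^\delta$ costs $C\delta^{1/3}$. Since $f$ is bounded, \eqref{eq:transport} gives $\E[N^\delta-\sum_iN_0^i]\le C\sigma n/\delta=o(m/L)$. Finally, $g(\sum_iN_0^i/m)$ and $\sum_ig(N_0^i/m)$ agree unless at least two of the $N_0^i$ are positive. Their difference is at most $CY_{\sigma^2L}$, which has mean $o(1/L)$ by \eqref{eq:Y}.
\end{proof}

\subsection{Resampling outside a cone}
\begin{lemma}\label{lem:local}
For every $p$, outside an event of probability at most $C_{\delta,p}n^{-p}$, the following holds for all $i$. Consider the original system and system $i$, and suppose that in one of them a stable $i$-car crosses $I$. Then the car with the same starting point in the other has the same velocity, and the two crossing points of $\cL_0$ are within $n^{0.32}$ of each other.
\end{lemma}
\begin{proof}
Condition on all the velocities. Only polynomially many $i$-cars can reach $I$. We use Propositions \ref{pr:TF} and \ref{pr:time}, with a union bound over the vertices that these cars can visit up to time $n$. Outside an event of the stated probability, the following then hold for both weight fields.
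\begin{itemize}
 \item If $u\in\cL_{-k}$ and $\xi$ are the starting point and velocity of such a car, then
 \begin{equation}\label{eq:par}
  |\Gamma_u^\xi(t)-\Gamma_u^\xi(0)-\xi t|\le|t|^{3/4}\qquad\text{for all }t\ge-k\text{ with }|t|\ge n^{1/4}.
 \end{equation}
 \item Suppose that two of these vertices are $r\ge n^{1/4}$ steps apart, and that the segment between them has velocity within $r^{-1/4}$ of $K$. Then their passage time, with the last vertex omitted, is within $r^{0.35}$ of a deterministic value. So its values in the two fields differ by at most $2r^{0.35}$.
\end{itemize}

Let the stable car start at $u\in\cL_{-k}$ with velocity $\xi\in U_i^\circ$. Call its path $\Gamma$ and its weight field $\omega$, and call the other field $\omega'$. Since $2ML+k^{3/4}<\sigma^2k$, \eqref{eq:par} shows that $u\in\mathcal C_i$. So the other car from $u$ also has velocity $\xi$. Call its path $\Gamma'$.

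We claim that $\Gamma$ and $\Gamma'$ almost surely coincide eventually. Let $z_t=\pt{\lfloor\xi t\rfloor,t}$. With probability tending to one as $t\to\infty$, the geodesics from $z_t$ with velocities $\xi\pm\sigma^2/2$ stay in $\mathcal C_i$ forever, in both fields. In that case the geodesic from $z_t$ to $z_{t'}$ lies in $\mathcal C_i$ in both fields for all large $t'$, and so it is the same path in both. Hence $\Gamma_{z_t}^\xi$ is the same in both fields. The claim follows from coalescence within each field.

Suppose now that $d:=|\Gamma(0)-\Gamma'(0)|>n^{0.32}$, and put $r:=\lceil d^{1.1}\rceil$. By \eqref{eq:par}, $d\le2k^{3/4}$, so $r<\delta n\le k$. For $|t|\ge r$, both paths are within
\[
 2ML+d+|t|^{3/4}<\sigma^2|t|
\]
of $\xi t$, where we used $\sigma^2r\ge n^{0.022}d\ge n^{0.342}$. Thus, outside the time interval $(-r,r)$, both paths lie in $\mathcal C_i$, where $\omega=\omega'$.

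Stop both paths at a common vertex after time $r$, and write $\omega(\cdot)$ and $\omega'(\cdot)$ for the weight of a path. Replace the pieces of $\Gamma$ over $[-r,0]$ and $[0,r]$ by the $\omega'$-geodesics with the same endpoints. Comparing the result with the $\omega'$-geodesic $\Gamma'$ gives $\omega'(\Gamma')\ge\omega(\Gamma)-4r^{0.35}$. The same operation on $\Gamma'$, with the fields exchanged, gives a path through $\pt{\Gamma'(0),0}$ of $\omega$-weight at least $\omega'(\Gamma')-4r^{0.35}$. Therefore, in the field $\omega$,
\[
 F_u^\xi(\Gamma'(0))\ge F_u^\xi(\Gamma(0))-8r^{0.35}>F_u^\xi(\Gamma(0))-d^{2/5}.
\]
As $d\ge k^{1/4}$, this contradicts stability.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poisson}}
Fix $M$. Let $g\ge0$ be a bounded Lipschitz function on $\R\times[0,\infty)$ that vanishes outside $[-M,M]\times[1/M,\infty)$. Constants here may depend on $g$ and $M$. Put $\bar g:=1-e^{-g}$ and
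\[
 X:=\sum_xg\bigl(x/L,N_{\pt{x,0}}/m\bigr),\qquad X_i:=\sum_xg\bigl(x/L,N_x^i/m\bigr).
\]
It suffices to prove that $\E e^{-X}\to\exp(-\int\bar g\,dx\,d\nu)$. By Lemma \ref{lem:split}(iii),
\begin{equation}\label{eq:X}
 \E\Bigl|X-\sum_iX_i\Bigr|\le C\delta^{1/3}+o(1).
\end{equation}

We next show that $\sum_i|X_i-\tilde X_i|\to0$ in probability. By Lemma \ref{lem:split}(i), we may assume that $Z_i,\tilde Z_i\le1$ for all $i$. We may also assume the conclusion of Lemma \ref{lem:local}. Let $V_i$ be the total number of unstable $i$-cars crossing $I$ in the original system and in system $i$. We claim that
\[
 |X_i-\tilde X_i|\le C\bigl(V_i/m+Z_i\,n^{0.32}/L\bigr).
\]
This is clear if $X_i=\tilde X_i=0$ or if $V_i\ge m/M$. Otherwise, in one of the two systems, a vertex with $|x|\le ML$ carries at least $m/M$ $i$-cars, and at least one of them is stable. By Lemma \ref{lem:local}, $Z_i=\tilde Z_i=1$, and the two vertices counted are within $n^{0.32}$ of each other. By the same lemma, every stable $i$-car through one of these vertices passes through the other one in the other system. So the two numbers of $i$-cars differ by at most $V_i$, and the claim follows. By Lemma \ref{lem:split}(i) and (ii), the sum of the right-hand sides has mean $o(1)$.

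The variables $\tilde X_i$ are independent, and $\tilde X_i$ has the law of $X_i$. The numbers $e_i:=\E(1-e^{-X_i})\le\E Z_i$ tend to zero uniformly and have a bounded sum. Hence
\[
 \E e^{-\sum_iX_i}=\prod_i(1-e_i)+o(1)=e^{-\sum_ie_i}+o(1).
\]
Further, $1-e^{-X_i}$ differs from $\sum_x\bar g(x/L,N_x^i/m)$ by at most $Z_i\one_{\{Z_i\ge2\}}$. By Lemma \ref{lem:split}(i) and (iii), and then by \eqref{eq:limit},
\[
 \sum_ie_i=\sum_x\E\,\bar g(x/L,N/m)+O(\delta^{1/3})+o(1)=\int\bar g\,dx\,d\nu+O(\delta^{1/3})+o(1).
\]
Combine this with \eqref{eq:X} and let $\delta\searrow0$. \qed

\subsection{Proof of Theorem \ref{thm:distance}}
The event $\{T_n>tL\}$ says that the point process has no point in $[-t/2,t/2]\times[1,\infty]$. This set has intensity $\Lambda t$, so the first limit follows from Theorem \ref{thm:poisson}. For the moments we prove that, for every $p$,
\begin{equation}\label{eq:gap}
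 \PP\Bigl(\max_{x\in I}N_{\pt{x,0}}<m/M\Bigr)\le C_pM^{-p}\qquad\text{for }1\le M\le n^{1/1000}.
\end{equation}
Using \eqref{eq:gap} with $nM^{1000}$ in place of $n$ gives $\PP(T_n>4M^{335}n^{1/3})\le C_pM^{-p}$ for all positive integers $M$ and $n$. So all moments of $T_n/n^{1/3}$ are bounded, and the second limit follows from the first.

To prove \eqref{eq:gap}, apply Lemma \ref{lem:split}(iii) with $\one_{[3,\infty)}\le g\le\one_{[2,\infty)}$. By \eqref{eq:limit} we can fix $\delta$ and $c_0>0$ such that $\sum_iP_i\ge2c_0/L$ for large $n$, where $P_i:=\PP(N_0^i\ge2m)$.

Call a position $|x|\le ML$ \emph{$i$-good} if, for some $A\in\mathcal W$, at least $m$ stable $i$-cars with velocities in $A^+$ pass through $\pt{x,0}$. Suppose that $N_x^i\ge2m$ but $x$ is not $i$-good. Then either $m$ of these cars are unstable, or two windows that meet $U_i^\circ$ and are present at $x$ have distance at least $Rn^{-1/3}$. By Lemma \ref{lem:split}(ii) and \eqref{eq:Y}, we can fix $R$ so that for large $n$
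\[
 \sum_i\PP(x\text{ is $i$-good})\ge\frac{2c_0}L-\frac{o(n)}m-\E Y_R\ge\frac{c_0}L .
\]
Summing over $x$ and subtracting $\sum_i\E[Z_i;Z_i\ge2]=o(M)$, we get
\[
 \sum_i\PP(\text{some $x$ is $i$-good})\ge c_0M .
\]
By independence, with probability at least $1-e^{-c_0M}$ there is an $i$ such that system $i$ has an $i$-good position. Outside the exceptional event of Lemma \ref{lem:local}, at least $m$ cars of the original system then pass through $H_{n'}(A^+)\cap I$ for a single $A\in\mathcal W$.

If every vertex of $I$ carries fewer than $m/M$ cars, this set has more than $M$ elements. For a given $A$, by \eqref{eq:plus} and Proposition \ref{pr:count}, the probability of this is at most
\[
 \min\{Cn^{-0.4},\,C_pM^{-10p}\}\le C_p\,n^{-0.36}M^{-p}.
\]
Summing over the $O(n^{1/3})$ windows proves \eqref{eq:gap}. \qed

\appendix
\section{Appendix: Auxiliary estimates}
We start with the estimates from exponential LPP. Constants are uniform for velocities in compact subsets of $(0,1)$.

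\begin{proposition}[{\cite[Proposition 1.5]{BBB}}]\label{pr:TF}
For all $T\ge1$ and $\lambda>0$,
\[
 \PP\Bigl(\max_{0\le t\le T}|\Gamma_{\oo}^\xi(t)-\xi t|\ge\lambda T^{2/3}\Bigr)\le Ce^{-c\lambda^3}.
\]
\end{proposition}

\begin{proposition}[{\cite[Section 3.1]{BBDH}}]\label{pr:count}
If $A$ is a window of scale $n$ and $V\subset\cL_0$ is an interval with at most $W$ vertices, then $\E|H_n(A)\cap V|^p\le C_p$ for every $p\geq 1$.
\end{proposition}
We recall the argument, which does not depend on $\Xi$. Use planarity and Proposition \ref{pr:TF} for the two endpoints of $A$. Outside an event of probability $Ce^{-c\ell^{3/32}}$, the geodesics in question cross $\cL_{-n}$ and $\cL_{3n}$ in deterministic segments of length $\ell^{1/32}W$. By \cite[Proposition 1.6]{BBB}, which extends a result of \cite{BHS}, for large $\ell<n^{0.01}$ the geodesics between these segments visit $\ell$ or more vertices of $\cL_0$ with probability at most $Ce^{-c\ell^{1/128}}$. Since the count never exceeds $W$, the moment bound follows.

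\begin{proposition}[{\cite{LR}; see \cite[Theorem 4.1]{BGZ}}]\label{pr:time}
If $v=\pt{x,t}$ with $t\geq1$ and $x/t$ in a compact subset of $(0,1)$, then for all $\lambda>0$,
\[
 \PP\bigl(|G(\oo,v)-(\sqrt x+\sqrt{t-x})^2|\ge\lambda t^{1/3}\bigr)\le Ce^{-c\lambda}.
\]
\end{proposition}

\begin{proposition}\label{pr:DL}
Let $\mathfrak L$ be the directed landscape of \cite{DOV}.
\begin{enumerate}[label=(\roman*),font=\normalfont]
 \item \cite{DV} For each $\xi\in(0,1)$ there are a linear function $l_\xi$ and a constant $\chi_\xi>0$ with the following property. As a function of the rescaled coordinates of $u$ and $v$, the field $(G(u,v)-l_\xi(v-u))/(\chi_\xi n^{1/3})$ converges in law to $\mathfrak L(y,s;y',s')$, uniformly on compact subsets of $\{s<s'\}$.
 \item \cite{DOV} The law of $\mathfrak L$ is unchanged when values, positions and times are multiplied by $t^{1/3}$, $t^{2/3}$ and $t$.
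 \item \cite{BSS,RV} Almost surely every semi-infinite geodesic $\gamma$ of $\mathfrak L$ has a direction $\lim_t\gamma(t)/t$, and there is a leftmost one from every point in every direction. For a fixed point and direction, the geodesic is almost surely unique.
\end{enumerate}
\end{proposition}
The constant $w(\xi)$ in (i) comes from the table in \cite{DV}. With $r=\xi/(1-\xi)$, the horizontal unit there is $2r^{2/3}(1+\sqrt r)^{2/3}((1-\xi)n)^{2/3}$. One horizontal step changes $x-\xi t$ by $1-\xi$, and the product of these two numbers is $w(\xi)W$.

\medskip
Next we turn to Busemann functions. For sequences $a=(a_k)_{k\in\Z}$ of interarrival times and $s=(s_k)_{k\in\Z}$ of service times of a stable queue, let $q$ be the minimal solution of $q_k=s_k+(q_{k+1}-a_k)^+$. Put
\[
 \mathsf D(a,s)_k:=s_k+(a_k-q_{k+1})^+,\qquad\mathsf R(a,s)_k:=a_k\wedge q_{k+1}.
\]
Each output with index $k$ depends only on inputs with indices at least $k$.

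\begin{proposition}[{\cite[Sections 2--4 and Appendix B]{FS}}]\label{pr:bus}
Let $\rho=\rho(\xi):=\sqrt\xi/(\sqrt\xi+\sqrt{1-\xi})$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
 \item The limits $\mathsf B^\xi(u,v):=\lim_{t\to\infty}[G(u,\pt{\xi t,t})-G(v,\pt{\xi t,t})]$ exist almost surely. The increments $\mathsf I^\xi_v:=\mathsf B^\xi(v,v+e_1)$ and $\mathsf J^\xi_v:=\mathsf B^\xi(v,v+e_2)$ are exponential with rates $\rho$ and $1-\rho$, and are independent along any down-right path. In $\xi$, the first is non-increasing and the second is non-decreasing. The first step of $\Gamma_v^\xi$ is $e_1$ if and only if $\mathsf I_v^\xi=\omega_v$.
 \item With $a=\mathsf I^\xi_{(\cdot,j+1)}$ and $s=\omega_{(\cdot,j)}$, we have $\mathsf D(a,s)=\mathsf I^\xi_{(\cdot,j)}$ and $q=\mathsf J^\xi_{(\cdot,j)}$.
 \item Let $a,s$ be independent i.i.d.\ exponential sequences with rates $\lambda<\mu$. Then $q_0$ and the entries of $\mathsf D(a,s)$ and $\mathsf R(a,s)$ with non-negative indices are independent exponentials, with rates $\mu-\lambda$, $\lambda$ and $\mu$ respectively.
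 \item For $\alpha<\beta$, the pair of rows $(\mathsf I^\alpha_{(\cdot,j)},\mathsf I^\beta_{(\cdot,j)})$ has the law of $(\mathsf D(a,s),s)$, with $a,s$ as in {\normalfont(iii)}, $\lambda=\rho(\alpha)$ and $\mu=\rho(\beta)$.
 \item Whenever the queues involved are stable,
 \[\mathsf D(\mathsf D(a',a),s)=\mathsf D\bigl(\mathsf D(a',\mathsf R(a,s)),\mathsf D(a,s)\bigr).\]
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:idle}
In the setting of Proposition \ref{pr:bus}{\normalfont(iii)}, with $\lambda,\mu$ in a compact subset of $(0,\infty)$, the probability that $\mathsf D(a,s)$ and $s$ differ somewhere on $\ell$ given consecutive indices is at most $C(\mu-\lambda)\sqrt\ell$.
\end{lemma}
\begin{proof}
Take the indices $-1,\dots,-\ell$; we may assume $(\mu-\lambda)\sqrt\ell\le1$. By the recursion, a difference forces
\[
 q_0<\max_{1\le j\le\ell}\bigl(a_{-1}+\dots+a_{-j}-s_{-1}-\dots-s_{-j+1}\bigr).
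\]
The maximum is independent of $q_0$ and has mean at most $C\sqrt\ell+C(\mu-\lambda)\ell\le C\sqrt\ell$. The density of $q_0$ is at most $\mu-\lambda$.
\end{proof}

Part (i) of the next lemma is a variant of the independence property of \cite{Shen}; see also \cite{BS}. Part (ii) is a local stationarity estimate in the spirit of \cite{BBS21}. We derive the forms that we use.

\begin{lemma}\label{lem:indep}
Let $\alpha\le\beta$ be velocities and let $a<b$ be integers.
\begin{enumerate}[label=(\roman*),font=\normalfont]
 \item The increments of $B^\beta$ on $(-\infty,a]$, those of $(B^\alpha,B^\beta)$ on $[a,b]$, and those of $B^\alpha$ on $[b,\infty)$ are three independent families.
 \item $\PP(\nabla B^\alpha\ne\nabla B^\beta\text{ somewhere on }[a,b])\le C(\beta-\alpha)\sqrt{b-a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\alpha<\beta$ and $a=0$.

(i) Fix $k\ge1$. By Proposition \ref{pr:bus}(iv), we may write $\mathsf I^\alpha_{(\cdot,k)}=\mathsf D(y^k,\mathsf I^\beta_{(\cdot,k)})$, where the sequence $y^k$, the row $\mathsf I^\beta_{(\cdot,k)}$ and the weights below row $k$ are independent. For $j=k-1,\dots,0$, put $r^j:=\mathsf R(\mathsf I^\beta_{(\cdot,j+1)},\omega_{(\cdot,j)})$ and $y^j:=\mathsf D(y^{j+1},r^j)$. Parts (ii) and (v) of that proposition give $\mathsf I^\alpha_{(\cdot,j)}=\mathsf D(y^j,\mathsf I^\beta_{(\cdot,j)})$ by induction. So $(\mathsf I^\alpha_{(i,0)},\mathsf I^\beta_{(i,0)})_{i\ge0}$ is a function of the entries with non-negative indices of $y^k,r^0,\dots,r^{k-1}$ and $\mathsf I^\beta_{(\cdot,0)}$. By part (iii), applied row by row, these entries are independent of $(\mathsf J^\beta_{(0,j)})_{0\le j<k}$. As $k$ is arbitrary, $(\mathsf J^\beta_{(0,j)})_{j\ge0}$ is independent of $(\mathsf I^\alpha_{(i,0)},\mathsf I^\beta_{(i,0)})_{i\ge0}$.

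Both of these families are functions of the weights in $\Z_{\ge0}^2$. Decompose paths at their first entry into this quadrant. Then $B^\beta$ on $(-\infty,0]$ is a function of the first family and the weights in $\{v_1<0\le v_2\}$. Likewise, $(B^\alpha,B^\beta)$ on $[0,\infty)$ is a function of the second family and the weights in $\{v_2<0\le v_1\}$. So the first of the three families in (i) is independent of the other two. Exchanging the coordinate axes, and translating to $b$, shows that the third is independent of the second.

(ii) By monotonicity, a disagreement implies $B^\alpha(b)\ne B^\beta(b)$. So $\mathsf B^\alpha$ and $\mathsf B^\beta$ differ on an edge of the vertical segment from $(0,0)$ to $(0,-b)$, or of the horizontal segment from $(0,-b)$ to $(b,-b)$. For the horizontal segment use Proposition \ref{pr:bus}(iv) and Lemma \ref{lem:idle}. The vertical one is symmetric.
\end{proof}

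Finally, we need a standard gambler's ruin bound.

\begin{lemma}\label{lem:walk}
Let $S$ be a random walk from $0$ whose step is a signed sum of four independent exponentials, with rates in a compact subset of $(0,\infty)$. Suppose that its drift is at most $\lambda$ in absolute value, where $W^{-1/2}\le\lambda\le c$. Then $\PP(\max_{j\le W}S_j\le h)\le C\lambda h$ for all $h\ge1$.
\end{lemma}
\begin{proof}
Lowering the steps by a constant only increases the probability, so assume that the drift is $-\lambda$. There is $\eta\in[c\lambda,C\lambda]$ such that $e^{\eta S_j}$ is a martingale. The step has a log-concave density, so the overshoot over any level is stochastically dominated by a step conditioned to be positive. Optional stopping gives $1\le\PP(\sup S>h)\,e^{\eta h}(1+C\eta)$, and hence $\PP(\sup S\le h)\le C\lambda h$.

The central limit theorem gives $\PP(S_W\le-\lambda W)\ge c$, and the martingale gives $\PP(\sup S\le\lambda W)\ge1-e^{-\eta\lambda W}\ge c$. Thus $\PP(\sup_{j\ge W}S_j\le0)\ge c$. By the Harris inequality, $c\,\PP(\max_{j\le W}S_j\le h)\le\PP(\sup S\le h)$.
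\end{proof}

\end{document}
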